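\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\usepackage[T1]{fontenc}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vp}{\varphi}
\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{\boldmath Cosmological Attractors in Random Potentials with Many Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We extend the $\alpha$-attractor mechanism of inflation in random potentials from a few fields to the limit of a large number $K$ of fields. For isotropic Gaussian potentials whose mean exceeds an explicit threshold, we prove that all but a vanishing fraction of the Minkowski vacua within a critical distance of the boundary of moduli space lie at the end of a stable inflationary valley. The potential along the valley and the lightest transverse mass cease to be random, and we find both in closed form. For steep potentials these valleys give $1-n_s\approx 2/N$ and $r\approx 12\alpha/N^2$, with calculable corrections. For valleys with heavy transverse fields, both the threshold and the critical distance are sharp.}

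\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

The primordial perturbations are simple, whereas a fundamental theory may contain hundreds of scalar fields with a complicated potential. Two explanations of this contrast have been explored. The kinetic terms may make inflation insensitive to the potential, or the number of fields may be so large that the details of the potential average out.

The first possibility is realized by $\alpha$-attractors \cite{KLR,Galante}. A pole in the kinetic term turns the neighborhood of the boundary of moduli space into a plateau, and $N$ e-foldings before the end of inflation one has
\be\label{nsr}
1-n_s\approx {2\over N}\ ,\qquad r\approx {12\alpha\over N^2}\ .
\ee
The second has been studied for canonically normalized fields with random potentials, see e.g. \cite{Marsh,Masoumi,Seven,Bjorkmo} and, more recently, \cite{Chen,Frolov}.

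Building on \cite{KL13,KL16}, Linde brought attractors and random potentials together \cite{Linde}. He observed that if one field has the attractor kinetic term, a minimum with respect to the other fields at the boundary becomes an infinitely long valley, and he examined examples with up to three fields. The conclusion \rf{nsr} was conditional. The valley has to exist, it has to slope in the right direction, and it has to lead to a vacuum with nearly zero energy, which was arranged by uplifting the potential. The case of very many fields was left open.

Later work showed that \rf{nsr} survives a light partner of the inflaton in hyperbolic field space \cite{Universality}, and obtained the plateau and the scaling of the masses for many fields sharing one pole \cite{PoleN}. These are statements about the vicinity of the pole. They do not tell us whether a valley in a random potential stays stable all the way to a vacuum. This affects the predictions, since a premature end of inflation changes $n_s$ \cite{Waterfall}. It is also doubtful at large $K$, where the lightest mass at a typical minimum is very small \cite{BrayDean,YV}.

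In this paper we solve this problem for Gaussian random potentials at large $K$. We determine which Minkowski vacua are joined to the boundary by a valley with heavy transverse fields, and we calculate the entire inflaton potential along it.

Several ingredients are known. The statistics of the Hessian at a single minimum, including the threshold energy below which its spectrum has a gap, were found in \cite{Fyodorov,BrayDean}; see also \cite{Bachlechner,YV}. Following a metastable state as a parameter changes is an idea from the theory of glasses \cite{BFP,ZK}, and energy profiles along prescribed paths between stationary points were calculated in \cite{Pacco}. Bounds on two coupled copies of a system are a standard tool in that subject, and the Sudakov--Fernique inequality was used to prove local convexity in \cite{Celentano}. We will also use a theorem of \cite{Belius} on random functions on a sphere. What is new here is the existence, shape, stability and length of the valleys, and the resulting statement about inflation.

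\section{\boldmath $\alpha$-attractors with Gaussian random potentials}
\label{sec:model}

We set $M_P=1$ and take the model of \cite{Linde},
\be\label{L}
{\mathcal L\over\sqrt{-g}}={R\over2}-{(\partial\phi)^2\over 2\,(1-{\phi^2\over6\alpha})^2}-\sum_{i=1}^K{(\partial\sigma_i)^2\over2}-V(\phi,\sigma)\ .
\ee
The potential has mean $\bar V$, standard deviation $v$ and correlation length $\ell$. Measuring the fields from a point $(\phi_*,\sigma_*)$, we write
\be
V=\bar V+v\,U(x)\ ,\qquad x=(t,s)={1\over\ell}\,(\phi-\phi_*,\ \sigma-\sigma_*)\ ,\qquad u={\bar V\over v\sqrt K}\ .
\ee
Here $U$ is a centered Gaussian field on $\mathbb R^{K+1}$, of which only the part with $|\phi|<\sqrt{6\alpha}$ is physical. Its covariance is
\be\label{cov}
\av{U(x)U(x')}=C\big(\tfrac12|x-x'|^2\big)\ ,\qquad C(y)=\int e^{-ky}\,d\nu(k)\ .
\ee
By Schoenberg's theorem, every continuous isotropic covariance that is admissible in all dimensions is such a mixture. We assume that $\nu$ is a probability measure on a bounded range of positive $k$, and fix $\ell$ by $C'(0)=-1$. Define
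\be
z(y)=-C'(y)\ ,\qquad a(y)=\sqrt{1-z^2}\ ,\qquad \kappa^2=C''(0)\ge1\ .
\ee
The usual choice $C=e^{-y}$ is the only one with $\kappa=1$. Both $z$ and $C''$ decrease to zero. The ratio $C''/z$ is the mean of $k$ with the weight $ke^{-ky}d\nu$, so it does not increase, and
\be\label{ratio}
C''(y)\le\kappa^2 z(y)\ .
\ee

We do not shift the potential to obtain a Minkowski vacuum. Instead we consider all of its minima in a narrow window around $V=0$, give them equal weight, and place the origin at one of them. By the Kac--Rice formula \cite{AT}, this amounts to imposing
\be\label{palm}
U(0)=-u\sqrt K\ ,\qquad \nabla U(0)=0\ ,
\ee
and weighting the realizations with $\det M\,\Theta(M>0)$, where $M=\nabla^2U(0)$. We call this the vacuum ensemble. The probability of a property in this ensemble is the mean number of Minkowski vacua having it, divided by the mean number of all Minkowski vacua. We denote the distance from the vacuum to the boundary by
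\be
\sqrt{6\alpha}-\phi_*=\ell\, d\ .
\ee
A valley is a smooth curve $s(t)$ of local minima of $V$ with respect to all $\sigma_i$. The lowest eigenvalue of $\partial^2V/\partial\sigma_i\partial\sigma_j$ on it is $m_\perp^2(t)$. We take $K\to\infty$ at fixed $u$ and $C$, and all limits are limits in probability.

To state the results, let
\be
u_c=\kappa+{1\over\kappa}\ .
\ee
For $u>u_c$, define $g<1/\kappa$ by $u=g+1/g$, and $y_c$ by $z(y_c)=\kappa g$. For $0\le y\le y_c$ put
\be\label{main}
t^2=T(y)\equiv 2y-g^2\Big({1\over z^2}-1\Big)\ ,\qquad w=u-{C\over g}-{g\over z}\ ,\qquad \Gamma={(z-\kappa g)^2\over g\,z}\ .
\ee
By \rf{ratio}, $T'=2(1-g^2C''/z^3)$ is positive for $y<y_c$. Hence \rf{main} defines even functions $w(t)$ and $\Gamma(t)$ for $|t|\le t_c=\sqrt{T(y_c)}$. They satisfy
\be\label{slope}
w(0)=0\ ,\qquad {dw\over dt}={t\,z\over g}\ ,
\ee
and $\Gamma$ decreases with $|t|$, vanishing at $t_c$. We will prove three statements.

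\begin{itemize}
\item[{\bf A.}] Let $u>u_c$ and $0<t_1<t_c$. With probability tending to one, a valley passes through the vacuum and extends over $|t|\le t_1$, and the potential along it strictly increases for $0<t\le t_1$. Uniformly on this valley,
\be\label{limit}
{V\over v\sqrt K}\to w(t)\ ,\qquad {\ell^2m_\perp^2\over v\sqrt K}\to\Gamma(t)\ .
\ee
The first limit holds together with its derivatives, and each derivative of $s(t)$ has a norm bounded independently of $K$. In particular, the valley reaches the boundary if $0<d<t_c$.

\item[{\bf B.}] Fix any $\delta>0$ and call a valley heavy if $m_\perp^2\ge\delta\, v\sqrt K/\ell^2$ along it. If $u<u_c$, or if $u>u_c$ and $d>t_c$, the probability that a heavy valley joins the vacuum to the boundary tends to zero.

\item[{\bf C.}] For $C=e^{-y}$ and $u<u_c=2$, the restriction on the masses can be dropped. For any $d>0$, the probability that any valley joins the vacuum to the boundary tends to zero.
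\end{itemize}

As an example, take $C=e^{-y}$ and write $u=2\cosh\theta$, $g=e^{-\theta}$. Then $y_c=\theta$ and
\be\label{gauss}
t^2=2y-e^{-2\theta}(e^{2y}-1)\ ,\qquad w=2\cosh\theta-2\cosh(\theta-y)\ ,\qquad \Gamma=u-2-w\ .
\ee
The critical distance is given by $t_c^2=2\theta-1+e^{-2\theta}$. For $u=5/2$ it is about $0.8$ correlation lengths.

\section{Minkowski vacua}
\label{sec:vacua}

Our first task is to reduce the vacuum ensemble to a Gaussian one. From now on $y=|x|^2/2$. Expand $C(y+y'-x\cdot x')$ in powers of $x\cdot x'$. By \rf{cov} each term is a covariance, so $U$ can be represented as a sum of independent fields, one for each power. The first of them, $U_0(y)$, has covariance $C(y+y')$. The second supplies $\nabla U(0)$. The third contributes a random matrix to the Hessian:
\be
M=\mu\sqrt K\,{\bf 1}+\kappa W\ ,\qquad \mu={U_0'(0)\over\sqrt K}\ ,\qquad \av{W_{ij}W_{kl}}=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}\ .
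\ee
Thus $W$ belongs to the Gaussian orthogonal ensemble (GOE). The spectrum of $W/\sqrt K$ tends to the semicircle law $\rho_{\rm sc}$ on $[-2,2]$, with no outliers. For each $\delta>0$, the probability that it has no eigenvalue below $-2+\delta$ is at most $e^{-{\rm const}\,K^2}$ \cite{BAG,AGZ}.

Given \rf{palm}, and before the weight is included, $\mu$ is Gaussian with mean $u$ and variance $(\kappa^2-1)/K$. Conditioning on $\mu$ as well gives
\be\label{cond}
U(x)=\sqrt K\,\Big[-u\,C(y)+{\mu-u\over\kappa^2-1}\,\big(C(y)+C'(y)\big)\Big]+\tilde U(x)\ .
\ee
Indeed, the bracket is the combination of $C$ and $C'$ with value $-u$ and slope $\mu$ at $y=0$. For $\kappa=1$ one has $\mu=u$, and its second term is absent. The field $\tilde U$ is centered, Gaussian and independent of $\mu$, with
\be\label{cov2}
\av{\tilde U(x)\tilde U(x')}=C\big(\tfrac12|x-x'|^2\big)-z(y)z(y')\,x\cdot x'-f(y,y')\ .
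\ee
The function $f$ comes from conditioning $U_0$. It does not depend on $K$, and its form will not be needed.

Now include the weight $D=\det(M/\sqrt K)\,\Theta(M>0)$. Let $\lambda_i$ be the eigenvalues of $M/\sqrt K$ and put $X=\sum_i\ln\max(\lambda_i,\delta)$, so that $D\le e^X$. As a function of $W$ in the Hilbert--Schmidt norm, $X$ has a Lipschitz constant bounded independently of $K$. By Gaussian concentration \cite{AGZ}, at fixed $\mu$ its fluctuations are $O(1)$ and $\av{e^{2X}}\le{\rm const}\ e^{2\av X}$. For $\mu\ge2\kappa+2\delta$ we have $D=e^X$ with probability tending to one, so that $\av D\ge{\rm const}\ e^{\av X}$. In this range, therefore,
\be\label{moments}
\av{D^2}\le{\rm const}\,\av D^2\ ,\qquad {\ln\av D\over K}\to L(\mu)=\int\ln(\mu+\kappa\lambda)\,\rho_{\rm sc}(\lambda)\,d\lambda\ .
\ee
For $\mu\le2\kappa-\delta$, the condition $M>0$ suppresses $\av D$ by $e^{-{\rm const}\,K^2}$. In the remaining narrow interval it is enough to note that $D$ increases with $\mu$. Letting $\delta\to0$, we find by Laplace's method that for $\kappa>1$ the variable $\mu$ concentrates at the maximum of
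\be
\Sigma(\mu)=L(\mu)-{(\mu-u)^2\over2(\kappa^2-1)}\ ,\qquad \mu\ge2\kappa\ .
\ee
Put $\mu=1/h+\kappa^2h$ with $0<h\le1/\kappa$. The semicircle integral gives $L=-\ln h+\kappa^2h^2/2$ and $dL/d\mu=h$, whence
\be\label{saddle}
{d\Sigma\over d\mu}={u-h-1/h\over\kappa^2-1}\ .
\ee

For $u>u_c$ the maximum is at $h=g$, so $\mu\to1/g+\kappa^2g>2\kappa$. Equation \rf{cond} becomes
\be\label{mean}
U(x)=\sqrt K\,\big[m(y)+o(1)\big]+\tilde U(x)\ ,\qquad m=-{C\over g}-g\,z\ ,
\ee
where the error depends only on $y$ and is small together with its derivatives. This formula also holds for $\kappa=1$. By \rf{moments} and the Cauchy--Schwarz inequality, an event concerning $\tilde U$ with Gaussian probability $P$ has probability at most ${\rm const}\,\sqrt P+o(1)$ in the vacuum ensemble. Hence for $u>u_c$ we may treat $\tilde U$ as Gaussian in proving that something happens with probability tending to one.

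The same calculation counts the vacua. The Gaussian density of the conditions \rf{palm} is $(2\pi)^{-(K+2)/2}e^{-Ku^2/2}$. Multiplying by the mean determinant, we obtain the mean number of vacua per unit coordinate volume and per unit $V$ at $V=0$:
\be\label{count}
{1\over v}\,\Big({K\over2\pi\ell^2}\Big)^{K+1\over2}\exp\Big[-K\Big(1+\ln g+{1\over2g^2}\Big)+o(K)\Big]\ .
\ee
For any fixed $u>u_c$ this grows faster than exponentially with $K$.

\section{Inflationary valleys}
\label{sec:valleys}

Throughout this section $u>u_c$. We will construct the valley by minimizing $U$ over $s$ at fixed $t$ inside the ball $y\le y_c$.

We need a bound on derivatives. For every $n$ and every fixed ball there is a constant $B_n$ such that, with probability tending to one,
\be\label{deriv}
\sup_x\|\nabla^n\tilde U(x)\|\le B_n\sqrt K
\ee
in the operator norm. To see this, regard $(e\cdot\nabla)^n\tilde U(x)$, with $|e|=1$, as a Gaussian process on a bounded subset of $\mathbb R^{2K+2}$. Its root mean square increments are at most a $K$-independent constant times the distance, because this is true for $U$ and conditioning reduces variances. Dudley's entropy bound and the Borell--TIS inequality \cite{AT} give \rf{deriv}. By \rf{mean}, the same kind of bound holds for $U$.

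\subsection{A bound for two points}

Take two points $x_\pm=(t,s_\pm)$ in the ball and form the $2\times2$ matrices
\be
S_{jk}=s_j\cdot s_k\ ,\qquad A_{jk}=z\big(\tfrac12|s_j-s_k|^2\big)-z(y_j)z(y_k)\ ,\qquad j,k=\pm\ .
\ee
The matrix $A$ is nonnegative: it is the covariance of the derivatives of $\tilde U$ at $x_\pm$ in a direction orthogonal to both points. We claim that, simultaneously for all such pairs,
\be\label{two}
{U(x_+)+U(x_-)\over\sqrt K}\ \ge\ m(y_+)+m(y_-)-J-o(1)\ ,
\ee
where
\be\label{J}
J=\tr\big(S^{1/2}AS^{1/2}\big)^{1/2}=\Big(\tr SA+2\sqrt{\det S\,\det A}\Big)^{1/2}\ .
\ee

First fix $t$ and $S$. We compare $Y=-\tilde U(x_+)-\tilde U(x_-)$ with the linear function $Z=G_+\cdot s_++G_-\cdot s_-$, where the $K$ components of $(G_+,G_-)$ are independent centered Gaussian pairs with covariance $A$. For two pairs $s_\pm$ and $s'_\pm$ with the same $S$, equation \rf{cov2} gives $\av{YY'}=\sum_{jk}f_{jk}(s_j\cdot s'_k)$, where
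\be
f_{jk}(q)=C\big(\tfrac12S_{jj}+\tfrac12S_{kk}-q\big)-z(y_j)z(y_k)\,q+{\rm const}\ .
\ee
These functions are convex, and $f'_{jk}(S_{jk})=A_{jk}$. Therefore
\begin{align}
\av{(Y-Y')^2}&=2\sum_{jk}\big[f_{jk}(S_{jk})-f_{jk}(s_j\cdot s_k')\big]\nonumber\\
&\le2\sum_{jk}A_{jk}\,(S_{jk}-s_j\cdot s'_k)=\av{(Z-Z')^2}\ .
\end{align}
The Sudakov--Fernique inequality \cite{AT} states that such an ordering of the increments of centered Gaussian processes implies $\av{\max Y}\le\av{\max Z}$. If $G$ is the $K\times2$ matrix with columns $G_\pm$, the singular value decomposition gives $\max Z=\tr(S^{1/2}G^TGS^{1/2})^{1/2}$. This is concave in $G^TG$, and $\av{G^TG}=KA$, so $\av{\max Z}\le\sqrt K J$.

The variance of $Y$ is at most $4$, so by the Borell--TIS inequality $\max Y$ fluctuates by $O(1)$. This proves \rf{two} on any finite grid of values of $t$ and $S^{1/2}$. The bound \rf{deriv} and the continuity of $J$ extend it to all values.

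\subsection{The potential along the valley}

For coincident points with $|s|=\rho$, the bound \rf{two} reads
\be\label{one}
{U(t,s)\over\sqrt K}\ge E(t,\rho)-o(1)\ ,\qquad E=m(y)-\rho\,a(y)\ ,\qquad y={t^2+\rho^2\over2}\ .
\ee
Introduce $\chi=\rho/a$. Using $m'=z/g+gC''$ and $a'=zC''/a$, we find that the derivative of $E$ factorizes:
\be
{\partial E\over\partial\rho}=a\,\Big({\chi z\over g}-1\Big)\big(1-\chi\,g\,C''\big)\ .
\ee
The last factor is positive. Indeed, $a^2=\int_0^y2zC''dy'\ge2y\,zC''\ge\rho^2zC''$, and therefore $(\chi gC'')^2\le g^2C''/z\le\kappa^2g^2<1$. The middle factor has the sign of $\rho^2-g^2a^2/z^2=T(y)-t^2$. Since $T$ increases, for $|t|<t_c$ the function $E$ has a unique minimum in $\rho$, at
\be\label{sol}
T(y)=t^2\ ,\qquad \chi={g\over z}\ ,\qquad\rho=\rho(t)={g\,a\over z}\ ,\qquad E=-{C\over g}-{g\over z}=w-u\ .
\ee
At this point $\kappa\chi<1$, because $y<y_c$, and
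\be\label{Gam}
\Gamma={1\over\chi}+\kappa^2\chi-2\kappa\ .
\ee

To show that the lower bound is attained we use Theorem 1.1 of \cite{Belius} without a deterministic external field. In our normalization it says the following. Let a centered Gaussian function on the unit sphere in $\mathbb R^K$ have covariance $\xi(n\cdot n')$, where $\xi(q)=\sum_{p\ge1}\xi_pq^p$ is nonlinear, has nonnegative coefficients and has radius of convergence greater than one. Write $\xi'=\xi'(1)$ and $\xi''=\xi''(1)$. If $\xi''<\xi'$, the minimum of the function and the lowest eigenvalue of its spherical Hessian at the minimum, both divided by $\sqrt K$, tend to
\be\label{BCNS}
-\sqrt{\xi'}\qquad{\rm and}\qquad {\xi'+\xi''\over\sqrt{\xi'}}-2\sqrt{\xi''}\ .
\ee

Fix $t\ne0$ and restrict $\tilde U$ to the sphere $s=\rho(t)\,n$. By \rf{cov2} its covariance is
\be
C\big(\rho^2(1-q)\big)-z^2\rho^2q+{\rm const}\ ,\qquad q=n\cdot n'\ .
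\ee
This function is entire. It is a covariance on spheres of every dimension, so its Taylor coefficients are nonnegative by Schoenberg's theorem for spheres. Its value at $q=0$ describes an additive random constant of order one, and the rest is a function $\xi$ with
\be
\xi'=\rho^2a^2\ ,\qquad\xi''=\kappa^2\rho^4\ .
\ee
The condition $\xi''<\xi'$ is exactly $\kappa\chi<1$. Thus the minimum of $\tilde U/\sqrt K$ on this sphere tends to $-\rho a$, which saturates \rf{one}. Using a finite grid in $t$ and \rf{deriv}, we conclude that uniformly for $|t|\le t_1$
\be\label{min}
\min_s{U(t,s)\over\sqrt K}\to w(t)-u\ .
\ee
By \rf{one}, every point where the minimum is attained to within $o(1)$ has $|s|=\rho(t)+o(1)$. In particular, the minimizers lie in the interior of the ball.

\subsection{Stability}

It remains to show that the minimizer is nondegenerate and does not jump as $t$ changes. We first consider $t_0\le|t|\le t_1$, with $t_0>0$ small and fixed.

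Let $s$ be a minimizer, $e$ any unit vector in $\mathbb R^K$, and $c=e\cdot s/|s|$. Apply \rf{two} to $s_\pm=s\pm\Delta\,e$. To expand $J$ in $\Delta$, write
\be
{Z\over2}=G_0\cdot s+G_1\cdot(\Delta^2e)\ ,\qquad G_0={G_++G_-\over2}\ ,\qquad G_1={G_+-G_-\over2\Delta}\ .
\ee
Then $J/2$ is given by \rf{J} with $S$ replaced by the Gram matrix of $s$ and $\Delta^2e$, and $A$ replaced by the covariance of the components of $G_0$ and $G_1$. Since $y_\pm=y\pm\Delta\rho c+\Delta^2/2$, this covariance is
\begin{align}
A_{00}&=a^2-\Delta^2\big(\kappa^2-zC''-\rho^2c^2zC'''\big)+O(\Delta^4)\ ,\nonumber\\
A_{01}&=\rho\,c\,zC''+O(\Delta^2)\ ,\qquad A_{11}=\kappa^2-\rho^2c^2C''^{\,2}+O(\Delta^2)\ .
\end{align}
Its determinant is $\kappa^2a^2(1-p^2c^2)+O(\Delta^2)$, where $p=\chi C''/\kappa$. By \rf{ratio}, $p\le\kappa\chi z<z\le1$. It follows that
\begin{align}
{J\over2}=\rho a+{\Delta^2\over2}\Big[&-\chi\big(\kappa^2-zC''-\rho^2c^2zC'''\big)+2\chi c^2zC''\nonumber\\
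&+2\kappa\sqrt{(1-c^2)(1-p^2c^2)}\,\Big]+O(\Delta^4)\ .
\end{align}
The other term in \rf{two} is
\be
{m(y_+)+m(y_-)\over2}=m+{\Delta^2\over2}\big(m'+\rho^2c^2m''\big)+O(\Delta^4)\ ,\qquad m''=-{C''\over g}+gC'''\ .
\ee

We expand the left side of \rf{two} as well, controlling the remainder by \rf{deriv}. The terms of order $\Delta^0$ cancel up to $o(1)$, by \rf{min}. In the terms of order $\Delta^2$ we use \rf{sol}. Since $\chi z=g$, the terms with $C'''$ cancel, and $\rho^2/g+2g=\chi(z+1/z)$. Taking $K\to\infty$ and then $\Delta\to0$, we get, uniformly in $t$, $s$ and $e$,
\be
{(e\cdot\nabla)^2U\over\sqrt K}\ge{1\over\chi}+\kappa^2\chi-\kappa\Big[c^2p\Big(z+{1\over z}\Big)+2\sqrt{(1-c^2)(1-p^2c^2)}\Big]-o(1)\ .
\ee
The inequality $p<z\le1$ gives $p(z+1/z)\le1+p^2$. The inequality of arithmetic and geometric means bounds the last term in the bracket by $2-c^2(1+p^2)$. Thus the bracket is at most $2$, and by \rf{Gam}
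\be\label{gap}
{(e\cdot\nabla)^2U\over\sqrt K}\ge\Gamma(t)-o(1)
\ee
in every direction and at every minimizer.

Next consider two points at the same $t$ which both attain the minimum \rf{min} to within $o(1)$. After moving them by $o(1)$, we may assume that both have $|s_\pm|=\rho(t)$. Put $\omega=|s_+-s_-|^2/2$ and $\zeta=1-z(\omega)$. The matrices $S$ and $A$ have common eigenvectors, and
\be
J=\sqrt{(2\rho^2-\omega)(2a^2-\zeta)}+\sqrt{\omega\,\zeta}\ \le\ 2\rho a
\ee
by the Cauchy--Schwarz inequality. Equality requires $\zeta/a^2=\omega/\rho^2$. But $\zeta\le\kappa^2\omega$, so $\zeta/a^2\le\kappa^2\chi^2\,\omega/\rho^2$, and equality is possible only for $\omega=0$. On the other hand, \rf{two} and \rf{min} require $J\ge2\rho a-o(1)$. By compactness, $\omega=o(1)$ uniformly in $t$. By \rf{gap} and \rf{deriv}, $U$ is strictly convex in $s$ within a fixed distance of any minimizer. Hence the minimizer is unique.

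The range $|t|\le t_0$ is simpler. At the origin, the $\sigma$ block of $M/\sqrt K$ has lowest eigenvalue $\mu-2\kappa+o(1)=\Gamma(0)+o(1)$. Therefore $U$ is strictly convex in $s$ in a fixed ball around the origin. For small $t_0$ this ball contains all the minimizers, since $\rho(t)\to0$ as $t\to0$. The minimizer is again unique and nondegenerate, and at $t=0$ it is the vacuum itself.

A unique minimizer depends continuously on $t$, and by the implicit function theorem it is smooth, with
\be
{ds\over dt}=-(\nabla_s^2U)^{-1}\,\partial_t\nabla_sU\ .
\ee
Differentiating this equation and using \rf{deriv} and the lower bound on $\nabla^2_sU$, we bound every derivative of $s(t)$ and of $U(t,s(t))/\sqrt K$ independently of $K$. The uniform convergence \rf{min} then implies convergence of the derivatives. Away from $t=0$ the slope of the potential has the sign of $t$, by \rf{slope}. Near $t=0$ this is also true, because the slope vanishes exactly at the vacuum and the curvature tends to $w''(0)=1/g>0$.

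Finally, the bound \rf{gap} is attained. The minimum on the sphere $|s|=\rho(t)$ lies within $o(1)$ of $s(t)$, as shown above. The gradient $\nabla_sU$ there is $o(\sqrt K)$, so the spherical Hessian differs by $o(\sqrt K)$ from the restriction of $\nabla_s^2U(t,s(t))$ to a hyperplane. By \rf{BCNS} its lowest eigenvalue, divided by $\sqrt K$, tends to
\be
{1\over\rho^2}\Big({\rho^2a^2+\kappa^2\rho^4\over\rho a}-2\kappa\rho^2\Big)=\Gamma(t)\ .
\ee
This gives the second limit in \rf{limit} for each $t\neq0$, and the derivative bounds make it uniform. Statement A is proved.

By the implicit function theorem, any valley through the vacuum coincides with $s(t)$ for $|t|\le t_1$. Choosing $t_1$ so close to $t_c$ that $\Gamma(t_1)<\delta$, we obtain the part of statement B concerning $d>t_c$.

\section{Potentials below the threshold}
\label{sec:below}

Now let $u<u_c$. If $\kappa>1$, the derivative \rf{saddle} is negative, so $\mu\to2\kappa$. A heavy valley would then require the $\sigma$ block of $W/\sqrt K$ to have no eigenvalue below $-2+\delta/2\kappa$. This event has Gaussian probability $P\le e^{-{\rm const}\,K^2}$. Averaged over $\mu$, the moments $\av D$ and $\av{D^2}$ have logarithms of order at most $K$. Hence the probability of the event in the vacuum ensemble is at most $e^{O(K)}\sqrt P\to0$. This proves B for $\kappa>1$. For $\kappa=1$ it follows from C, to which we now turn.

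For $C=e^{-y}$ the expansion of section \ref{sec:vacua} gives
\be\label{BF}
U(x)=e^{-y}\Big[-u\sqrt K\,(1+y)+\tfrac12\,x\cdot Mx+F(x)\Big]\ ,\qquad M=u\sqrt K\,{\bf 1}+W\ .
\ee
The field $F$ has covariance $e^q-1-q-q^2/2$, with $q=x\cdot x'$. It is independent of $M$ and is unaffected by the weight $D$. It obeys \rf{deriv} and vanishes to third order at the origin.

We need the spectrum of $M$. For $u<2$, the Gaussian probability of $M>0$ is $e^{-K^2I(u)+o(K^2)}$ with a continuous function $I$, and the conditional density of eigenvalues of $M/\sqrt K$ tends to a limit that diverges as $\lambda^{-1/2}$ at zero \cite{DM}. A fixed deviation from this density costs a further factor $e^{-{\rm const}\,K^2}$ \cite{BAG}. The determinant cannot compensate for this factor. Indeed, the bound $\av D\ge\delta^{K+1}\,{\rm Prob}(M>\delta\sqrt K)$, with $\delta$ arbitrarily small, gives $\ln\av D\ge-K^2I(u)-o(K^2)$. Also $\av{D^n}\le e^{O(K)}$ for each fixed $n$, so the claim follows from H\"older's inequality with large $n$. Thus there is a constant $c_1>0$ such that, for any small fixed $\varrho$, with probability tending to one $M$ has at least $c_1\varrho K$ eigenvalues below $\varrho^2\sqrt K$.

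Fix such an $M$ and a point with $|x|=\varrho$. In the span of the corresponding eigenvectors, take the subspace orthogonal to $x$ and to the $t$ axis. Its dimension is $n\ge c_1\varrho K-2$. For a unit vector $e$ in this subspace, \rf{BF} gives
\be
(e\cdot\nabla)^2U=-U+e^{-y}\Big[-u\sqrt K+e\cdot Me+(e\cdot\nabla)^2F\Big]\ .
\ee
Since $M>0$ and $|F|\le{\rm const}\,\varrho^3\sqrt K$, we have $-U\le\big(u+O(\varrho^2)\big)\sqrt K$ on the whole sphere. Differentiating the covariance of $F$ shows that its Hessian on our subspace is $(e^{\varrho^2}-1)^{1/2}\,W'$, where $W'$ is an $n\times n$ GOE matrix. Therefore
\be
(e\cdot\nabla)^2U\le O(\varrho^2)\sqrt K+\big(1-e^{-\varrho^2}\big)^{1/2}\ e\cdot W'e\ .
\ee
Except with probability $e^{-{\rm const}\,n^2}$, the matrix $W'$ has an eigenvalue below $-\sqrt n$. For small $\varrho$ the second term then dominates, and in some direction among the $\sigma_i$
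\be\label{tach}
(e\cdot\nabla)^2U\le-{\rm const}\ \varrho^{3/2}\sqrt K\ .
\ee

A net of spacing $K^{-2}$ on the sphere has $e^{O(K\ln K)}$ points, so \rf{tach} holds at all of them with probability tending to one. The event $\|W\|>K^{3/2}$ has Gaussian probability at most $e^{-{\rm const}\,K^3}$ and is negligible in the vacuum ensemble too. Outside this event the third derivatives of $U$ are $O(K^{3/2})$, and \rf{tach} extends from the net to the sphere. Every path that leaves the ball $|x|<\varrho$ therefore meets a tachyon among the $\sigma_i$. Taking $\varrho<d$ proves C.

\section{\boldmath Multifield $\alpha$-attractors}
\label{sec:obs}

We can now find the predictions of the theory for $u>u_c$ and $0<d<t_c$, using the usual adiabatic and slow-roll approximations. As in \cite{Linde}, we consider steep potentials, and take $\ell\ll1$ at fixed $u$, $d$ and $\alpha$.

The canonical inflaton is defined by $\phi=\sqrt{6\alpha}\,\tanh(\vp/\sqrt{6\alpha})$. Shift $\vp$ so that the vacuum is at $\vp=0$. Up to corrections of relative order $\ell/\sqrt\alpha$, one has $t=d\,(1-e^{-\gamma\vp})$ with $\gamma=\sqrt{2/3\alpha}$. By statement A, the potential along the valley at large $K$ is
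\be\label{pot}
V(\vp)=v\sqrt K\ w\big(d\,(1-e^{-\gamma\vp})\big)\ .
\ee
It rises monotonically from the Minkowski vacuum to a plateau of height $V_0=v\sqrt K\,w(d)$. The only remaining trace of the particular vacuum is the number $d$, which is uniformly distributed because the statistics of $V$ are translation invariant. For small $d$ we have $w\approx t^2/2g$, and \rf{pot} reduces to the E-model $V_0(1-e^{-\gamma\vp})^2$.

The transverse fields are heavy throughout inflation. Since $H^2\le V_0/3$ and $\Gamma$ decreases,
\be
{m_\perp^2\over H^2}\ge{3\,\Gamma(d)\over\ell^2\,w(d)}\gg1\ .
\ee
This bound does not involve $K$. The valley is $\sigma=\sigma_*+\ell\,s(t)$, so by statement A its slope and curvature in the flat space $(\vp,\sigma)$ are $O(\ell)$, again independently of $K$. The force $\ddot\sigma+3H\dot\sigma$ needed to keep the fields on it is $O(\ell H^2)$. This displaces them by $O(\ell H^2/m_\perp^2)=O(\ell^3)$, much less than the width of the convex region, which is of order $\ell$. The correction to the kinetic term of $\vp$ is $O(\ell^2)$. The turning rate is $\Omega=O(\ell H)$, so the correction to the speed of sound, which is of order $\Omega^2/m_\perp^2$ \cite{Heavy}, is $O(\ell^4)$. Inflation along the valley is thus described by the single field potential \rf{pot}.

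Introduce $\psi=(d-t)\,w'/w$ and $b=ww''/w'^2$, where primes on $w$ denote derivatives with respect to $t$. The slow-roll parameters and the number of e-foldings are
\be\label{sr}
\epsilon={\gamma^2\psi^2\over2}\ ,\qquad\eta=-\gamma^2\psi+b\,\gamma^2\psi^2\ ,\qquad N={1\over\gamma^2}\int_{t_{\rm end}}^t{w\over w'}\,{d\tilde t\over(d-\tilde t\,)^2}\ .
\ee
Expanding $w/w'$ around $t=d$, with $(w/w')'=1-b$, gives
\be
{1\over\gamma^2\psi}=N+{3\alpha\over2}\,(1-b)\ln N+O(1)\ .
\ee
Then $n_s=1-6\epsilon+2\eta$ and $r=16\epsilon$ become
\begin{align}
1-n_s&={2\over N}-3\alpha\,(1-b)\,{\ln N\over N^2}+O(N^{-2})\ ,\nonumber\\
r&={12\alpha\over N^2}\Big[1-3\alpha\,(1-b)\,{\ln N\over N}+O(N^{-1})\Big]\ .\label{pred}
\end{align}
The leading terms are the attractor values \rf{nsr}. With a few fields, the coefficient of the logarithm would be random. Here it follows from \rf{main} and \rf{slope}:
\be
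b={g\,w\over t^2z}\,\Big(1-{t^2z^2C''\over z^3-g^2C''}\Big)\Big|_{t=d}\ .
\ee
For $d\to0$ it tends to the E-model value $1/2$. The amplitude $A_s\approx V_0N^2/(18\pi^2\alpha)$ fixes $v\sqrt K\,w(d)$.

The expansion \rf{pred} is taken at fixed $u$ and $d$. For $C=e^{-y}$ there is also a bound that holds for all of these valleys at once. By \rf{gauss}, $dy/dt=t/(1-e^{-2(\theta-y)})$ increases with $t$. Hence $\ln w'=\ln t+\theta-y$ is concave. The integral of a log-concave function is log-concave, so $w/w'$ increases. The integral in \rf{sr} then gives $N<1/(\gamma^2\psi)$. In the slow-roll approximation, therefore,
\be
r<{12\alpha\over N^2}
\ee
for every $u>2$ and every $d<t_c$, without an expansion in $1/N$.

\section{Discussion}

For a few fields, the argument of \cite{Linde} says what happens if a random potential has a suitable valley. For many fields one can say when it does. If $\bar V>(\kappa+1/\kappa)\,v\sqrt K$, almost every Minkowski vacuum in a layer of thickness $\ell\,t_c$ along the boundary is the end of a stable valley that rises monotonically to an infinite plateau. The mean number of these vacua is \rf{count} times the volume of the layer and the width of the energy window. The mean of the potential has only to satisfy an inequality, although the small vacuum energy still has to be selected from among the many vacua. The sign of the slope, which is a matter of chance for a minimum picked at the boundary, is correct with probability tending to one for a valley picked by its vacuum.

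The heavy fields do not produce multifield effects in the perturbations, but they cannot be frozen when one calculates the potential. With $\sigma$ fixed, the curvature at the vacuum would be $1/g+\kappa^2g$ in the units of \rf{limit}, whereas along the valley it is $1/g$. The difference remains finite as $K\to\infty$.

These results have limits. They concern $K\to\infty$ with $u\ne u_c$, and we have not estimated the rate of convergence. The potential is treated classically, without loop corrections or tunneling. Counting vacua with equal weights does not determine the probability that the universe enters one of these valleys. Statements B and C exclude valleys, but they do not exclude inflation that ends in a waterfall or proceeds in several stages. Such trajectories may be of interest in view of the larger values of $n_s$ suggested by recent data \cite{ACT,Waterfall}, and equation \rf{main} shows where to look for them: at $d>t_c$, where the gap in the transverse masses closes before the valley reaches the boundary.

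\end{document}
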